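\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip.15cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddiv}{{\rm div}}

\begin{document}

\title[Successful cooling schedules in $\R^d$]{Simulated annealing in $\R^d$: the successful cooling schedules and the absence of a minimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the cooling schedules for which the continuous-time simulated annealing in $\R^d$
succeeds for all the potentials with a given growth at infinity and a given bound on the depth of
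the wells. The condition is necessary and sufficient, and it covers every smooth nondecreasing
schedule and every growth rate. It shows that annealing needs no minimal growth: for any function
$g$ tending to infinity, a single schedule works for all the smooth potentials growing at least like
$g(|x|)$, even with wells of unbounded depth. For a given schedule $\beta$, we find that the critical
growth is $\frac d2\int_1^{|x|^2}(s\beta_s)^{-1}\dd s$.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Notation and main result}

The words \emph{potential} and \emph{schedule} always have the following meaning.

\vip

\noindent {\bf Assumption} $(A)$. {\it The dimension is $d\geq 2$. A potential is a $C^\infty$ function
$U:\R^d\to\R_+$ which tends to infinity at infinity and has minimum $0$. A schedule is a
nondecreasing $C^\infty$ function $\beta:\R_+\to(0,\infty)$ which tends to infinity.}

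\vip

Given $x_0\in\R^d$ and a Brownian motion $(B_t)_{t\geq0}$ in $\R^d$, the annealing diffusion solves
\begin{equation}\label{eds}
X_t=x_0+B_t-\frac12\int_0^t\beta_s\nabla U(X_s)\dd s .
\end{equation}
Fournier and Tardif \cite[Appendix]{ft} proved that this equation has a pathwise unique
non-exploding solution whenever $\beta$ is smooth and positive and $U$ is smooth and nonnegative.
We say that $\beta$ \emph{anneals} $U$ if $U(X_t)\to0$ in probability as $t\to\infty$. This property does
not depend on $x_0$, see Remark \ref{start}.

\vip

The \emph{depth} of a point $x$ is the finite number
$$
D(x)=\inf\Big\{\max_{u\in[0,1]}U(\gamma_u)-U(x)\;:\;\gamma\in C([0,1],\R^d),\ \gamma_0=x,\ U(\gamma_1)=0\Big\}.
$$
The function $D$ is bounded above by the critical height $c_*$ of \cite{fmt,ft}, which we allow to be
infinite. To a schedule we associate
$$
\Lambda=\limsup_{t\to\infty}\frac{\log t}{\beta_t}\in[0,\infty]\qquad\hbox{and}\qquad
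\Gamma(t)=\int_1^t\frac{\dd s}{s\beta_s},\quad t\geq1 .
$$
A \emph{growth rate} is a nondecreasing function $g:\R_+\to\R_+$ tending to infinity. For such a function
and for $\lambda\in(0,\infty]$, we denote by $\cU(g,\lambda)$ the set of potentials such that
$$
\liminf_{|x|\to\infty}\frac{U(x)}{g(|x|)}>0\qquad\hbox{and}\qquad D(x)<\lambda\quad\hbox{for all }x\in\R^d.
$$
When $\lambda=\infty$, the second condition is void. The successful schedules are described by the
following theorem.

\begin{thm}\label{mr}
Fix a growth rate $g$ and $\lambda\in(0,\infty]$. A schedule $\beta$ anneals every $U\in\cU(g,\lambda)$
if and only if
$$
{\rm (a)}\ \ \Lambda\geq\lambda,\qquad
{\rm (b)}\ \ \lim_{t\to\infty}\frac{\log t}{\beta_t\,g(\sqrt t)}=0,\qquad
{\rm (c)}\ \ \liminf_{t\to\infty}\frac{\Gamma(t)}{g(\sqrt t)}=0 .
$$
\end{thm}

These three conditions turn out to be compatible for every $g$. We write $\log^{\circ p}$ for the $p$-th
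iterate of the logarithm.

\begin{cor}\label{univ}
(i) For every growth rate $g$, there is a schedule which anneals all the potentials of $\cU(g,\infty)$,
in every dimension. In particular, every potential is annealed by some schedule.

\vip

(ii) Set $b_1=1$, $b_{n+1}=e^{b_n}$ and $t_n=e^{nb_n}$. Any schedule equal to $b_1$ on $[0,t_1]$ and to
$b_{n+1}$ on $[t_n+1,t_{n+1}]$ for all $n\geq1$ anneals every potential which is larger than
$\log^{\circ p}|x|$ outside a compact set for some $p$.

\vip

(iii) No schedule anneals all the potentials.
\end{cor}

For a fixed schedule, we can locate the critical growth together with its constant. Only the volume of
the sublevel sets matters. Write $B(r)=\{x:|x|<r\}$, denote the Lebesgue measure by $|\cdot|$, and set
$$
U^*(r)=\inf\{h\geq0\;:\;|\{U\leq h\}|\geq|B(r)|\}.
$$
This function is a growth rate, and $x\mapsto U^*(|x|)$ is the radial increasing rearrangement of $U$.
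If $g$ is nondecreasing and $U(x)\geq g(|x|)$ for large $|x|$, then $U^*(r)\geq g(r)$ for large $r$.

\begin{thm}\label{sharp}
Let $\beta$ be a schedule.

\vip

(i) It anneals every potential such that $D(x)<\Lambda$ for all $x\in\R^d$ and
$$
\liminf_{r\to\infty}\frac{U^*(r)}{\Gamma(r^2)}>\frac d2 .
$$

(ii) Assume that $\Gamma$ is unbounded, which is the case if $\Lambda>0$. For every $a\in(0,d/2)$, there is
a potential $U$ with $D\equiv0$ and $U(x)\geq a\Gamma(1+|x|^2)$ on $\R^d$ which $\beta$ does not anneal.
\end{thm}

Finally, we identify the potentials for which it is always safe to cool slowly.

\begin{cor}\label{slow}
A potential $U$ is annealed by every schedule such that $\beta_t=o(\log t)$ if and only if
$\int_{\R^d}e^{-\alpha U(x)}\dd x<\infty$ for some $\alpha>0$.
\end{cor}

\subsection{Motivation and bibliography}

On a compact space, the only danger for the annealing is to cool too fast and to freeze in a local
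minimum. Hajek \cite{h} characterized the successful schedules on finite sets, and
Holley--Kusuoka--Stroock \cite{hks} found the critical constant $c_*$ for the schedules
$\beta_t\sim c^{-1}\log t$ on compact manifolds. On $\R^d$ there is a second danger, since the process
may be lost at infinity. Chiang--Hwang--Sheu \cite{chs}, Royer \cite{r}, Miclo \cite{mic} and Zitt \cite{z}
exclude it by assumptions on $U$ and on its derivatives.

\vip

Fournier, Monmarch\'e and Tardif \cite{fmt} asked how slowly $U$ may grow, and whether its local minima
may form an unbounded set. For $\beta_t\sim c^{-1}\log t$ with $c>c_*$, they proved success when
$x\cdot\nabla U(x)\geq a/\log|x|$ at infinity with $a>c(d-2)/2$, and showed by an example that this
constant cannot be lowered when $d\geq3$. They also treated some oscillating potentials, and left open
the case of a lower bound on $U$ alone. Fournier and Tardif \cite{ft} then proved success, for the same
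schedules, as soon as $e^{-\alpha U}$ is integrable for some $\alpha>0$. They pointed out that their proof
does not apply when $\beta_t=o(\log t)$, and that it was unclear whether a general growth condition
exists. Journel and Monmarch\'e \cite{jm} extended their theorem to the kinetic Langevin process. The recent
work of Wang and Zhu \cite{wz} deals with degenerate minima, for nearly logarithmic schedules and under a
confining condition on the gradient.

\vip

The success results on $\R^d$ just quoted all use logarithmic or nearly logarithmic schedules. Here the
schedule is arbitrary, and this changes the answer to the first question of \cite{fmt}. Each schedule has
its own critical growth, but no positive growth rate is required by the method itself. The local minima
are not restricted in position, nor in depth when $\Lambda=\infty$.

\subsection{Comments on the assumptions}

Condition (a) is the classical one: the process must be given enough time to leave the wells. Conditions
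(b) and (c) have no compact counterpart, and they forbid cooling too \emph{slowly}. Since $\beta$ is
nondecreasing,
\begin{equation}\label{gam}
\Gamma(s)\geq\Gamma(T)+\frac{\log(s/T)}{\beta_s}\qquad\hbox{for all }s\geq T\geq1,
\end{equation}
so that both follow from $\Gamma(t)=o(g(\sqrt t))$. Here are some values of the critical growth
$\frac d2\Gamma(|x|^2)$.

\vip

$\bullet$ If $\beta_t\sim\log\log t$, it is equivalent to $d\log|x|/\log\log|x|$.

\vip

$\bullet$ If $\beta_t\sim(\log t)^\gamma$ with $\gamma\in(0,1)$, it is equivalent to
$d\,2^{-\gamma}(1-\gamma)^{-1}(\log|x|)^{1-\gamma}$.

\vip

$\bullet$ If $\beta_t\sim c^{-1}\log t$, it is equivalent to $\frac{cd}2\log\log|x|$. The constant is larger
than the one obtained in \cite{fmt} under a pointwise condition on the gradient.

\vip

$\bullet$ For the staircase of Corollary \ref{univ}-(ii), it is at most of order $n^2$ when
$|x|^2\leq t_n$. It is thus negligible with respect to every iterated logarithm.

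\vip

The last example shows why $\Lambda$ is defined by a limsup. The barriers only need to be crossed from
time to time, at the end of each step. During the rest of the step, the process is much colder than under a
logarithmic schedule, and this keeps it confined.

\vip

The necessity statements are about classes of potentials. An individual potential may be annealed
although it grows more slowly than $\frac d2\Gamma(|x|^2)$, as the examples of \cite{fmt} show. The
potentials built for Theorem \ref{sharp}-(ii) have very large gradients, and we do not study how a bound on
$\nabla U$ would affect the threshold. We also give no rate of convergence.

\subsection{Main ideas of the proof}

We compare the law of $X_t$ with an unnormalized Gibbs density
$$
m_t=\exp\big(-S_t-\beta_t(U-E_t)\big),\qquad\hbox{where}\qquad \dd E_t=\frac{\dd S_t}{\beta_t}.
$$
One should think of $S_t$ as an entropy and of $E_t$ as an energy level. The relation between them
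ensures that $m_t$ increases in time on $\{U<E_t\}$ and decreases on $\{U>E_t\}$. If we kill the process
at the rate at which $m_t$ decreases, its density stays below $m_t$. Little mass is killed provided
$e^{S_t}$ exceeds the volume accessible at time $t$. A Gaussian estimate, valid for any $U$, bounds this
volume by a multiple of $t^{d/2}$. Hence $E_t\simeq\frac d2\Gamma(t)$ is always enough. If $U$ grows faster,
the accessible volume stops increasing at some time, $E_t$ stays bounded, and $(X_t)_{t\geq0}$ is tight.
A local Poincar\'e inequality, used on one well-chosen time interval, then brings almost all the mass
close to the global minima. The same comparison keeps it there. Unlike \cite{fmt,ft}, we never
show that the paths are bounded.

\vip

Below the critical growth, a radial potential lets $|X_t|$ spread at least like a Bessel process of small
positive dimension. Such a process is recurrent, but it is far from the origin at any given large time.
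We prevent it from coming back by \emph{gates}. These are very thin and very high spherical walls,
which are invisible until a prescribed temperature is reached and impassable afterwards. A tiny hole in each
gate makes the depth vanish.

\vip

Several ingredients are borrowed. Convex functionals of the density relative to the unnormalized Gibbs
measure are the key tool of \cite{ft}. The Gaussian estimate is the integrated maximum principle of Aronson
\cite{a} and Grigor'yan \cite{g}. The Poincar\'e inequality comes from the path method of \cite{hks}. That
decreasing conductances can push a walk to infinity was observed by Amir, Benjamini, Gurel-Gurevich
and Kozma \cite[Example 4.5]{abgk}, see also Li and Park \cite{lp}, and the gates are in the same spirit.

\subsection{Plan of the paper}

Section \ref{pre} contains the estimates on the killed process and the Poincar\'e inequality. In
Section \ref{suc} we prove success under a condition $(H)$ which covers all our positive results.
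Section \ref{fail} is the proof of Theorem \ref{sharp}-(ii). The remaining statements are deduced in
Section \ref{oth}.

\section{Preliminaries}\label{pre}

We write $\PR_{s,x}$ when the process starts from $x$ at time $s$, and $\PR_{s,\rho}$ when $X_s$ has density
$\rho$. Integrals without a domain are taken over $\R^d$ with respect to the Lebesgue measure.

\begin{rk}\label{start}
Fix $s>0$ and $x_0\in\R^d$. The solution to \eqref{eds} satisfies $U(X_t)\to0$ in probability if and only if
the same holds under $\PR_{s,\rho}$ for every probability density $\rho\in C_c^\infty(\R^d)$.
\end{rk}

Indeed, the law of $X_s$ is equivalent to the Lebesgue measure, by non-explosion and the Girsanov theorem.
Hence both properties say that for each $\delta>0$, the functions $x\mapsto\PR_{s,x}(U(X_t)>\delta)$ tend to $0$
locally in measure.

\vip

We now introduce the killed process. Fix $t_0\geq1$, a locally Lipschitz function $E:[t_0,\infty)\to\R$ and
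a $C^1$ function $\theta$ such that $\theta_t'=\beta_t'E_t$. Set
\begin{equation}\label{mk}
m_t=e^{\theta_t-\beta_tU}\quad\hbox{and}\quad k_t=\beta_t'(U-E_t)_+,\quad\hbox{so that}\quad
\partial_tm_t\geq-k_tm_t .
\end{equation}
For an integrable $\rho\geq0$ and $t\geq t_0$, define $q_t$ by
\begin{equation}\label{fk}
\int\varphi\,q_t=\int\rho(x)\,\E_{t_0,x}\Big[\varphi(X_t)\exp\Big(-\int_{t_0}^tk_s(X_s)\dd s\Big)\Big]\dd x
\end{equation}
for all bounded measurable $\varphi$. The map $\rho\mapsto q_t$ is a contraction in $L^1$. If $\rho$ is smaller
than the density of $X_{t_0}$, then $q_t$ is smaller than the density of $X_t$. The killed mass is
\begin{equation}\label{mass}
\int\rho-\int q_t=\int_{t_0}^t\int k_sq_s\,\dd s.
\end{equation}
We finally put $J=\int\rho(x)e^{|x|^2/t_0}\dd x$.

\begin{lem}\label{killed}
Assume that $\rho\in C_c^\infty(\R^d)$ and $0\leq\rho\leq m_{t_0}$.

\vip

(i) For all $t\geq t_0$, we have $q_t\leq m_t$ and $\int q_t^2m_t^{-1}e^{|x|^2/t}\leq J$.

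\vip

(ii) For $\kappa>0$, the function $w_t=(\sqrt{q_t/m_t}-\sqrt\kappa)_+$ is in $H^1_{\rm loc}(\R^d)$ for
a.e. $t$, and
$$
\int_{t_0}^\infty\int|\nabla w_t|^2m_t\,\dd t\leq\frac12\big(\log(1/\kappa)\big)_+\int\rho .
$$
\end{lem}

\begin{proof}
Let $B(n)$ contain the support of $\rho$, and define $q^n_t$ as in \eqref{fk}, with the process also
killed when it leaves $B(n)$. By non-explosion, $q_t^n$ increases to $q_t$. By monotone convergence and weak
lower semicontinuity, it suffices to prove the estimates for $q^n$, and we drop the index $n$. As $k$
is locally Lipschitz, the Schauder theory \cite[Chapter 3]{f} and the Feynman--Kac formula show that $q$ is
the classical solution to
$$
\partial_tq=\frac12\ddiv(m\nabla f)-kq\quad\hbox{in }B(n),\qquad q=0\quad\hbox{on }\partial B(n),
\qquad\hbox{where }f=q/m.
$$
Let $\Phi:\R_+\to\R_+$ be convex, with $\Phi'$ locally Lipschitz and $\Phi(0)=\Phi'(0)=0$. An integration
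by parts gives
$$
\frac{\dd}{\dd t}\int\Phi(f)m=-\frac12\int\Phi''(f)|\nabla f|^2m
-\int\Big[f\Phi'(f)km+\big(f\Phi'(f)-\Phi(f)\big)\partial_tm\Big].
$$
Since $f\Phi'(f)\geq\Phi(f)$ and by \eqref{mk}, the bracket is at least $\Phi(f)km\geq0$.

\vip

The choice $\Phi(f)=(f-1)_+^2$ shows that $f\leq1$. Next take $\Phi(f)=f^2$ and insert the weight
$e^{|x|^2/t}$. The same computation gives
$$
\frac{\dd}{\dd t}\int f^2me^{|x|^2/t}\leq-\int\Big|\nabla f+\frac xtf\Big|^2me^{|x|^2/t}\leq0 .
$$
This proves (i), because $f^2m\leq\rho$ at time $t_0$. For (ii), take
$\Phi(f)=\int_0^f(\log(u/\kappa))_+\dd u$. Then $\Phi''(f)|\nabla f|^2=4|\nabla w|^2$, while
$\Phi(f)\leq f(\log(1/\kappa))_+$ for $f\leq1$.
\end{proof}

The next lemma is the only place where the depth is used to prove success.

\begin{lem}\label{poinc}
Assume that $D(x)<\Lambda$ for all $x$. Fix a compact set $K$ and $\delta>0$. There are $c\in(0,\Lambda)$,
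$C>0$ and finitely many balls $O_j\subset\{U\leq\delta/2\}$ with the following property. For all $b>0$ and all
$w\in H^1_{\rm loc}(\R^d)$ vanishing on at least half of each $O_j$,
$$
\int_Kw^2e^{-bU}\leq Ce^{cb}\int|\nabla w|^2e^{-bU}.
$$
\end{lem}

\begin{proof}
For $x\in K$, pick $c_x\in(D(x),\Lambda)$ and a polygonal path $\gamma$ from $x$ to a zero $z$ of $U$, along
which $U<U(x)+c_x$. Let $O_x'$ and $O_x$ be the open balls of radius $r$ centered at $x$ and $z$, and let $N$ be
the $r$-neighborhood of the path. For $r$ small, $\sup_NU\leq\inf_{O'_x}U+c_x$ and
$O_x\subset\{U\leq\delta/2\}$. Integrating $\nabla w$ along the translates of $\gamma$, we find
$$
\|w\|_{L^2(O'_x)}\leq\|w\|_{L^2(O_x)}+{\rm length}(\gamma)\|\nabla w\|_{L^2(N)} .
$$
If $w$ vanishes on half of $O_x$, the Poincar\'e inequality in this ball bounds $\|w\|_{L^2(O_x)}$ by a
multiple of $\|\nabla w\|_{L^2(O_x)}$. Hence
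$\int_{O_x'}w^2e^{-bU}\leq C_xe^{c_xb}\int_N|\nabla w|^2e^{-bU}$. We cover $K$ by finitely many balls $O'_x$ and
let $c$ be the largest of the corresponding $c_x$.
\end{proof}

\section{Proof of success under $(H)$}\label{suc}

The following condition links the potential and the schedule.

\vip

\noindent {\bf Assumption} $(H)$. {\it There is $a>d/2$ such that for every $M>0$, one can find $T\geq1$ with}
$$
U^*(\sqrt s)\geq M+\frac d2\Gamma(T)+a\frac{\log(s/T)}{\beta_s}\qquad\hbox{\it for all }s\geq T.
$$

\begin{prop}\label{success}
If $(H)$ holds and $D(x)<\Lambda$ for all $x\in\R^d$, then $\beta$ anneals $U$.
\end{prop}

We first show that the energy can be kept below a prescribed level.

\begin{lem}\label{energy}
Fix $a>d/2$, $T\geq1$ and $h>0$ such that
\begin{equation}\label{hh}
U^*(\sqrt s)\geq h+a\frac{\log(s/T)}{\beta_s}\qquad\hbox{for all }s\geq T.
\end{equation}
Given $t_0\geq1$, $L\geq0$ and $E_{t_0}\geq0$, set for $t\geq t_0$
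$$
S_t=L+2\log\beta_t+\frac d2\log(t\land T),\qquad E_t=E_{t_0}+\int_{t_0}^t\frac{S'_s}{\beta_s}\dd s,
\qquad\theta_t=\beta_tE_t-S_t .
$$
Then $\theta'=\beta'E$, and we define $m$, $k$ and $q$ by \eqref{mk} and \eqref{fk}. The function $E$ increases to
$$
E_\infty=E_{t_0}+\frac2{\beta_{t_0}}+\frac d2\big[\Gamma(T)-\Gamma(t_0\land T)\big].
$$
Assume that $E_\infty\leq h$. For every measurable compactly supported $\rho$ with $0\leq\rho\leq m_{t_0}$ and
all $t\geq t_0$,
$$
\int_{\{U\leq E_\infty\}}q_t\geq\int\rho-C_0\frac{\sqrt{J}\,e^{-L/2}}{\beta_{t_0}},
$$
where $C_0$ depends only on $d$ and $a$.
\end{lem}

\begin{proof}
The formulas for $\theta'$ and $E_\infty$ are immediate. Mollifying $\rho/m_{t_0}$ and using the contraction
property in $L^1$, we may assume that $\rho$ is smooth. Fix $\eta\in(0,1)$ with $\eta a>d/2$. Below, $C$
depends only on $d$ and $a$.

\vip

{\it Step 1.} We check that for all $t\geq1$,
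\begin{equation}\label{part}
\int e^{-\eta\beta_t(U(x)-h)_+}e^{-|x|^2/t}\dd x\leq C(t\land T)^{d/2}.
\end{equation}
This is clear if $t\leq T$, so let $t>T$. By the Hardy--Littlewood rearrangement inequality
\cite[Theorem 3.4]{ll}, the integral does not decrease if we replace $U(x)$ by $U^*(|x|)$. For
$|x|^2\geq T$, we apply \eqref{hh} with $s=t\land|x|^2$. Since $U^*$ and $\beta$ are nondecreasing, we get
$\beta_t(U^*(|x|)-h)\geq a\log(s/T)$. The new integrand is thus at most
$$
\indiq_{\{|x|^2<T\}}+\Big(\frac T{|x|^2}\Big)^{\eta a}\indiq_{\{|x|^2\geq T\}}
+\Big(\frac Tt\Big)^{\eta a}e^{-|x|^2/t}.
$$
Each term has an integral bounded by $CT^{d/2}$, because $\eta a>d/2$.

\vip

{\it Step 2.} Put $y_t=\beta_t(U-E_t)_+$, so that $y_t\geq\beta_t(U-h)_+$. On $\{U>E_t\}$ we have
$m_t=e^{-S_t}e^{-y_t}$, and $e^{-S_t}=e^{-L}\beta_t^{-2}(t\land T)^{-d/2}$. We use the Cauchy--Schwarz
inequality, Lemma \ref{killed}-(i), the bound $(1+y)^2e^{-y}\leq Ce^{-\eta y}$ and \eqref{part}:
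\begin{equation}\label{tail}
\int_{\{U>E_t\}}(1+y_t)q_t\leq\Big(Je^{-S_t}\int(1+y_t)^2e^{-y_t}e^{-|x|^2/t}\Big)^{1/2}
\leq C\frac{\sqrt J\,e^{-L/2}}{\beta_t}.
\end{equation}
Since $k_t=y_t\beta_t'/\beta_t$, the killed mass \eqref{mass} is at most
$$
C\sqrt J\,e^{-L/2}\int_{t_0}^\infty\frac{\beta_s'}{\beta_s^2}\dd s=C\frac{\sqrt J\,e^{-L/2}}{\beta_{t_0}}.
$$
By \eqref{tail} again, the mass of $q_t$ on $\{U>E_\infty\}$ obeys the same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{success}]
By Remark \ref{start}, we may work under $\PR_{1,\rho}$ for some probability density
$\rho\in C^\infty_c(\R^d)$. We fix $\e>0$ and $\delta\in(0,1/3)$.

\vip

{\it Step 1: tightness.} We apply Lemma \ref{energy} with $t_0=1$. First choose $L$ so that
$C_0\sqrt Je^{-L/2}/\beta_1\leq\e$. The function $m_1=e^{-L}\beta_1^{-2}e^{\beta_1(E_1-U)}$ does not depend on $T$,
and we choose $E_1\geq1$ so that $\rho\leq m_1$. Then take $T$ given by $(H)$ for $M=E_1+2/\beta_1$, and set
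$h=M+\frac d2\Gamma(T)$. Condition \eqref{hh} holds and $E_\infty=h\geq1$. With $K=\{U\leq h\}$, we obtain
\begin{equation}\label{tight}
\int_Kq_t\geq1-\e\qquad\hbox{for all }t\geq1.
\end{equation}

{\it Step 2: choice of a time interval.} Let $c$, $C$ and $(O_j)$ be given by Lemma \ref{poinc} for $K$ and
$\delta$, and fix $c<c'<c''<\Lambda$. There are arbitrarily large times $u$ with $u\geq e^{c''\beta_u}$. Cut
$[u/2,u]$ into $\lceil\beta_u\rceil$ intervals of equal length. On one of them, $\beta$ increases by at most $1$.
We can thus find intervals $I=[s,s']$, with $s$ arbitrarily large, such that
$$
b:=\beta_s\leq\beta_{s'}\leq b+1\qquad\hbox{and}\qquad s'-s\geq e^{c'b}.
$$

{\it Step 3: relaxation.} Set $\kappa=e^{\delta b-\theta_s}$. Since $0\leq\theta'\leq h\beta'$, we have
$\log(1/\kappa)\leq|\theta_1|+hb$ and
\begin{equation}\label{km}
e^{\delta b-\beta_tU}\leq\kappa m_t\leq e^{h+\delta b-\beta_tU}\qquad\hbox{for }t\in I.
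\end{equation}
In particular $\kappa m_t\geq e^{\delta(b-1)/2}$ on each $O_j$. As $\int q_t\leq1$, the set of points of $O_j$
where $q_t>\kappa m_t$ has measure at most $e^{-\delta(b-1)/2}$. So if $s$ is large, the function
$w_t=(\sqrt{q_t/m_t}-\sqrt\kappa)_+$ vanishes on at least half of each $O_j$, for all $t\in I$.
Lemmas \ref{poinc} and \ref{killed}-(ii) give
$$
\frac1{s'-s}\int_I\int_Kw_t^2m_t\,\dd t\leq Ce^{c(b+1)}e^{-c'b}(|\theta_1|+hb),
$$
which tends to $0$ as $s\to\infty$. Hence there are arbitrarily large times $\tau$, lying in such an
interval $I$, for which $\int_Kw_\tau^2m_\tau\leq\e/2$. Set $\hat\rho=\min\{q_\tau,2\kappa m_\tau\}\indiq_K$.
This function is smaller than the density of $X_\tau$. Since $q_\tau\leq2\kappa m_\tau+2w_\tau^2m_\tau$, it follows
from \eqref{tight} and \eqref{km} that
$$
\int\hat\rho\geq1-2\e\qquad\hbox{and}\qquad\hat\rho\leq2e^{h+\delta\beta_\tau-\beta_\tau U}.
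$$

{\it Step 4: conclusion.} We apply Lemma \ref{energy} a second time, to $\hat\rho$. We keep the same $T$
and $h$, and now take $t_0=\tau\geq T$, $L=0$ and $E_\tau=2\delta$. The new comparison function at time $\tau$
is $\beta_\tau^{-2}T^{-d/2}e^{2\delta\beta_\tau-\beta_\tau U}$, and it dominates $\hat\rho$ if $\tau$ is large. For $\tau$
large we also have $E_\infty=2\delta+2/\beta_\tau\leq3\delta\leq h$, and $J\leq e$ because $\hat\rho$ is supported
in $K$. Therefore
$$
\PR(U(X_t)\leq3\delta)\geq1-2\e-C_0\sqrt e/\beta_\tau\geq1-3\e\qquad\hbox{for all }t\geq\tau,
$$
provided $\tau$ is large enough. Since $\e$ and $\delta$ are arbitrary, $\beta$ anneals $U$.
\end{proof}

\section{Proof of failure below the critical growth}\label{fail}

In this section $\Gamma$ is unbounded and $a\in(0,d/2)$ is fixed. We write $\beta(t)$ for $\beta_t$ when
convenient. Choose $\nu>1$ such that $\delta:=d-2a\nu^3$ belongs to $(0,1)$, and set
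$$
V(r)=a\Gamma\big((1+r^2)^{\nu^3}\big),\qquad\hbox{so that}\qquad
0\leq V'(r)\leq\frac{d-\delta}{r\,\beta(r^{2\nu^3})}.
$$
Given a large number $T_0$, define
$$
T_{n+1}=\max\big\{t:\beta(t)=\beta(T_n^{\nu^2})\big\}\qquad\hbox{and}\qquad r_n=T_n^{1/(2\nu)}.
$$
Then $T_{n+1}\geq T_n^{\nu^2}$, whence $r_{n+1}^2\geq T_n^\nu$. We take $T_0$ large enough so that $r_0\geq2$,
$r_{n+1}\geq16r_n$ and $T_{n+1}\geq2T_n+2$ for all $n$. Since $\beta(T_{n+1})=\beta(r_n^{2\nu^3})$,
\begin{equation}\label{drift}
v_t(r):=\frac{d-1}{2r}-\frac{\beta_t}2V'(r)\geq\frac{\delta-1}{2r}\qquad\hbox{for }t\leq T_{n+1}
\hbox{ and }r\geq r_n .
\end{equation}
For $n\geq1$, set $b_n=\beta(T_n)$ and $b_n'=\beta(T_n+1)$. By the definition of $T_n$, the number
$\Delta_n=(b_n'-b_n)/2$ is positive.

\vip

Fix a smooth $\gamma:\R\to[0,1]$, supported in $[-1,1]$, equal to $1$ on $[-1/2,1/2]$ and nonincreasing on
$\R_+$. Given a height $h_n>0$, the $n$-th gate is
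$$
G_n(r)=h_n\gamma\Big(\frac{r-r_n}{\ell_n}\Big),\qquad\hbox{with width}\quad\ell_n=e^{-h_n(b_n+b'_n)/2}\leq1 .
$$
The point of this choice is that $\ell_ne^{b_nh_n}=e^{-\Delta_nh_n}$ is small, while
$\ell_ne^{b'_nh_n}=e^{\Delta_nh_n}$ is large. We first study the radial potential
$U^{(0)}(x)=V(|x|)+\sum_{n\geq1}G_n(|x|)$.

\begin{lem}\label{gates}
One can choose $T_0$, the heights $(h_n)_{n\geq1}$ and positive numbers $\e_n$ with $\sum_{n\geq1}\e_n\leq1/4$
so that, for the potential $U^{(0)}$, all $n\geq1$ and all $|x|>r_n+2$,
$$
\PR_{T_n+1,x}\Big(|X_t|>r_n\hbox{ for all }t\in[T_n+1,T_{n+1}+1],\hbox{ and }
|X_{T_{n+1}+1}|>r_{n+1}+2\Big)\geq1-\e_n .
$$
\end{lem}

\begin{proof}
As long as it is positive, $R_t=|X_t|$ solves $\dd R_t=\dd W_t+[v_t(R_t)-\frac12\beta_tG'(R_t)]\dd t$, where $W$
is a real Brownian motion and $G=\sum_nG_n$. We call $\cL_t$ its generator. The constants $C$ below depend only
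on $\delta$. The constants $C_n$ may depend on $n$ and $T_0$, but not on the heights or on $x$.

\vip

{\it Step 1: gate $n$ is closed.} Choose $A>0$ such that $v_t(r)\geq-A$ for $t\leq T_{n+1}+1$ and
$r\in[r_n,r_n+1]$. Take a smooth $\chi\geq0$ on $[r_n,\infty)$, equal to $e^{2A(r-r_n)}$ on $[r_n,r_n+1]$ and to $0$
on $[r_n+2,\infty)$. Set $F(r)=\int_r^\infty\chi(u)e^{b_n'G_n(u)}\dd u$. For $r\geq r_n$,
$$
\cL_tF=e^{b'_nG_n}\Big[-\frac12\chi'-v_t\chi+\frac12(\beta_t-b'_n)G_n'\chi\Big].
$$
For $t\in[T_n+1,T_{n+1}+1]$, this is nonpositive on $[r_n,r_n+1]$, where $G_n'\leq0$, and it is at most $C_n$ on
$[r_n+1,\infty)$. Now $F(|x|)=0$, $F\geq0$ and $F(r_n)\geq\frac12e^{\Delta_nh_n}$. By It\^o's formula, the
probability that $R$ hits $r_n$ before time $T_{n+1}+1$ is at most $C_ne^{-\Delta_nh_n}$.

\vip

{\it Step 2: downcrossings.} Consider an interval $[u,2u]$ containing no gate, and a time interval of length
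$\tau$ during which $v_t\geq-1/(2u)$ on $[u,2u]$. If $R$ goes from $2u$ down to $u$ during this time, the
oscillation of $W$ is at least $u-\tau/(2u)$. By Doob's inequality when $\tau\leq u^2$, and trivially otherwise,
this has probability at most $C\tau/u^2$. By \eqref{drift}, we deduce two bounds:

\vip

$\bullet$ $R$ goes from $r_{n+2}/2$ down to $r_{n+2}/4$ during $[T_n+1,T_{n+1}]$ with probability at most
$CT_{n+1}^{1-\nu}$;

\vip

$\bullet$ $R$ goes from $4r_{n+1}$ down to $2r_{n+1}$ during $[T_{n+1},T_{n+1}+1]$ with probability at most
$CT_{n+1}^{-1/\nu}$.

\vip

{\it Step 3: gate $n+1$ is open.} Let $\Omega_n$ be the event that $R$ stays in $(r_n,r_{n+2}/2)$ during
$[T_n+1,T_{n+1}]$ and that $R_{T_{n+1}}\leq4r_{n+1}$. For $t$ in this time interval, we now set
$$
F(t,r)=\sigma_t^{-\delta/2}e^{-r^2/(2\sigma_t)},\qquad\hbox{where}\quad
\sigma_t=T_{n+1}-t+\frac{4r_{n+1}^2}\delta .
$$
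This function is decreasing in $r$, and
$$
\frac12\partial_r^2F+\frac{\delta-1}{2r}\partial_rF=-\partial_tF=\frac{r^2-\delta\sigma_t}{2\sigma_t^2}F .
$$
In particular $\partial_tF\geq0$ on the support of $G_{n+1}$. We correct $F$ for the gate by setting
$$
\tilde F(t,r)=F(t,r)+\int_r^\infty\big(e^{\beta_tG_{n+1}(u)}-1\big)|\partial_rF(t,u)|\dd u ,
$$
so that $\tilde F\geq F$ and $\partial_r\tilde F=e^{\beta_tG_{n+1}}\partial_rF$. For $r\in(r_n,r_{n+2}/2)$, we have
$G'=G_n'+G_{n+1}'$ and $G_n'\leq0$. Using \eqref{drift},
$$
\cL_t\tilde F=e^{\beta_tG_{n+1}}\Big[\frac12\partial_r^2F+\Big(v_t-\frac{\beta_t}2G_n'\Big)\partial_rF\Big]
\leq-e^{\beta_tG_{n+1}}\partial_tF\leq-\partial_tF .
$$
Hence $(\partial_t+\cL_t)\tilde F\leq\partial_t(\tilde F-F)$. Since $\beta_t\leq b_{n+1}$, both $\tilde F-F$ and its time
derivative are bounded by $C_n\omega_{n+1}$, where $\omega_n=(1+h_n)e^{-\Delta_nh_n}$. At the initial time,
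$F\leq(T_{n+1}/2)^{-\delta/2}$. On $\Omega_n$, we have $F(T_{n+1},R_{T_{n+1}})\geq r_{n+1}^{-\delta}/C$. It\^o's formula,
applied until $R$ leaves $(r_n,r_{n+2}/2)$, gives
$$
\PR_{T_n+1,x}(\Omega_n)\leq C\Big(\frac{r_{n+1}^2}{T_{n+1}}\Big)^{\delta/2}+C_n\omega_{n+1}
=CT_{n+1}^{-(1-1/\nu)\delta/2}+C_n\omega_{n+1}.
$$

{\it Step 4: conclusion.} Suppose that none of the four events considered above occurs. Then $R$ stays
above $r_n$. If $R$ is at least $r_{n+2}/2$ at some time of $[T_n+1,T_{n+1}]$, then
$R_{T_{n+1}}>r_{n+2}/4\geq4r_{n+1}$. Otherwise $R_{T_{n+1}}>4r_{n+1}$ as well, because $\Omega_n$ does not occur. In
both cases $R_{T_{n+1}+1}>2r_{n+1}\geq r_{n+1}+2$. We may thus take
$$
\e_n=C\Big(T_{n+1}^{1-\nu}+T_{n+1}^{-1/\nu}+T_{n+1}^{-(1-1/\nu)\delta/2}\Big)+C_n(\omega_n+\omega_{n+1}).
$$
As $T_n\geq2^nT_0$, the first terms sum to at most $1/8$ if $T_0$ is large. We then choose each $h_n$ so large
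that the remaining terms also sum to at most $1/8$.
\end{proof}

The gates create deep wells. To remove them we make holes, whose effect is controlled by the next
lemma. The potential is indicated by a superscript.

\begin{lem}\label{stab}
Let $U,U_1,U_2,\dots$ be potentials such that $(U_j)$ is locally uniformly bounded and $U_j\to U$ a.e. For
$0<s\leq t$, a probability density $\rho\in C^\infty_c(\R^d)$ and an open set $O$,
$$
\liminf_{j\to\infty}\PR^{U_j}_{s,\rho}(X_t\in O)\geq\PR^U_{s,\rho}(X_t\in O).
$$
\end{lem}

\begin{proof}
Fix a ball $B(N)$ containing the support of $\rho$, and $\varphi\in C_c^\infty(O\cap B(N))$ with
$0\leq\varphi\leq1$. We kill all the processes when they leave $B(N)$, and all integrals are over this ball. For
$\tau\in[s,t]$, put $\mu=e^{-\beta_\tau U}$ and $\mu_j=e^{-\beta_\tau U_j}$, and let $f_j\mu_j$ be the density at time
$\tau$ of the killed process with potential $U_j$. We have
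$$
\frac\dd{\dd\tau}\int f_j^2\mu_j=-\int|\nabla f_j|^2\mu_j+\beta'_\tau\int U_jf_j^2\mu_j ,
$$
so that $(f_j)$ is bounded in $L^2([s,t],H^1_0(B(N)))$ by the Gronwall lemma. Let $u(\tau,x)$ be the
expectation under $\PR^U_{\tau,x}$ of $\varphi(X_t)$ on the event of survival. This function is smooth on
$[s,t]\times\overline{B(N)}$, vanishes on $\partial B(N)$ and solves $\mu\,\partial_\tau u=-\frac12\ddiv(\mu\nabla u)$.
Integrating by parts,
$$
\frac\dd{\dd\tau}\int uf_j\mu_j=\int(\mu_j-\mu)\Big(f_j\partial_\tau u-\frac12\nabla f_j\cdot\nabla u\Big).
$$
The right-hand side tends to $0$ in $L^1([s,t])$, since $\mu_j\to\mu$ in $L^2([s,t]\times B(N))$. Hence
$\liminf_j\PR^{U_j}_{s,\rho}(X_t\in O)\geq\int u(s,\cdot)\rho$. We let $\varphi$ increase to $\indiq_{O\cap B(N)}$, and then
$N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}-(ii)]
First, $\Gamma(t)\geq\log t/\beta_t$ by \eqref{gam}. If $\Gamma$ is bounded, \eqref{gam} even gives
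$\Lambda\leq\Gamma(\infty)-\Gamma(T)$ for all $T$, so that $\Lambda=0$. Thus $\Gamma$ is indeed unbounded when $\Lambda>0$.

\vip

{\it Step 1.} Fix a smooth nondecreasing $\psi:\R\to[0,1]$, equal to $0$ on $\R_-$ and to $1$ on $[1,\infty)$. For some
positive integers $j_n$ to be chosen, set
$$
U(x)=V(|x|)+\sum_{n\geq1}G_n(|x|)\,\psi\Big(j_n\Big(1-\frac{x_1}{|x|}\Big)\Big).
$$
This is a potential, and $U(x)\geq V(|x|)\geq a\Gamma(1+|x|^2)$. From any point $x$, we can follow a great circle
to $(|x|,0,\dots,0)$ and then the first axis to the origin. The function $U$ is nonincreasing along this path.
Hence $D\equiv0$.

\vip

{\it Step 2.} Let $U^{(n)}$ be defined like $U$, with the factor $\psi$ replaced by $1$ in the gates of index
larger than $n$. Fix a probability density $\rho\in C^\infty_c(\{|x|>r_1+2\})$. For any potential $\tilde U$, put
$$
\pi_k(\tilde U)=\PR^{\tilde U}_{T_1+1,\rho}\big(|X_{T_k+1}|>r_k+2\big).
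$$
As $j_n\to\infty$, $U^{(n)}$ tends to $U^{(n-1)}$ a.e. and locally boundedly. By Lemma \ref{stab}, we can choose
the $j_n$ successively so that
\begin{equation}\label{hole}
\pi_k(U^{(n)})\geq\pi_k(U^{(n-1)})-\e_n\qquad\hbox{for }k=1,\dots,n+1.
\end{equation}
Since $U^{(n-1)}=U^{(0)}$ on $\{|x|\geq r_n\}$, Lemma \ref{gates} and the Markov property give
$\pi_{n+1}(U^{(n-1)})\geq\pi_n(U^{(n-1)})-\e_n$. As $\pi_1(U^{(0)})=1$, an induction shows that
$\pi_{n+1}(U^{(n)})\geq1-2\sum_{i\leq n}\e_i$. Using \eqref{hole} again, $\pi_{n+1}(U^{(N)})\geq1/2$ for all $N\geq n$.

\vip

Finally, $U^{(N)}=U$ on $B(r_N)$, and the process with potential $U$ does not explode. Letting $N\to\infty$, we get
$\pi_{n+1}(U)\geq1/2$ for all $n\geq1$. Since $r_n\to\infty$, Remark \ref{start} shows that $\beta$ does not anneal $U$.
\end{proof}

\section{Other proofs}\label{oth}

\begin{proof}[Proof of Theorem \ref{sharp}-(i)]
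Choose $d/2<a<a'$ such that $U^*(\sqrt s)\geq a'\Gamma(s)$ for large $s$. Then
$U^*(\sqrt s)\geq(1-a/a')U^*(\sqrt s)+a\Gamma(s)$ for large $s$, and the first term on the right tends to infinity.
By \eqref{gam}, $(H)$ holds. Proposition \ref{success} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
{\it Step 1: sufficiency.} Assume (a), (b) and (c), and let $U\in\cU(g,\lambda)$. Then $D(x)<\Lambda$ for all $x$.
Moreover $U^*$ is eventually larger than a positive multiple of $g$, so that (b) and (c) hold with $U^*$ in
place of $g$. Given $M$, we can thus find $T$ such that
$$
M\leq\frac13U^*(\sqrt T),\qquad\frac d2\Gamma(T)\leq\frac13U^*(\sqrt T),\qquad
d\,\frac{\log s}{\beta_s}\leq\frac13U^*(\sqrt s)\quad\hbox{for all }s\geq T.
$$
Hence $(H)$ holds with $a=d$, and Proposition \ref{success} applies.

\vip

{\it Step 2: necessity of} (a). Assume that $\Lambda<c_1<c_2<c_3<\lambda$. Take a radial potential equal to
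$1+|x|^2$ for $|x|^2\leq c_3$. Further out, let its profile increase to a local maximum smaller than $1+\lambda$,
decrease to $0$, and then increase and eventually exceed $g$. This potential belongs to $\cU(g,\lambda)$.

\vip

Set $b_t=\log t/c_2$ and $\eta=c_2/c_1-1>0$, so that $\beta_t-b_t\geq\eta b_t$ for large $t$. Let $\cL_t$ be the
generator of $X$ and $F(t,x)=e^{b_t(|x|^2-c_3)}$. For $|x|^2\leq c_3$ and large $t$,
$$
(\partial_t+\cL_t)F\leq b_t\big(d-2\eta b_t|x|^2\big)e^{b_t|x|^2}t^{-c_3/c_2}\leq Ct^{-c_3/c_2}\log t .
$$
Start at time $s$ from a point with $|x|^2\leq c_3/2$. By It\^o's formula, the probability that $|X_t|^2$ ever reaches
$c_3$ is at most
$$
s^{-c_3/(2c_2)}+C\int_s^\infty t^{-c_3/c_2}\log t\,\dd t ,
$$
which is less than $1/2$ for large $s$. On the complementary event, $U(X_t)\geq1$ for all $t\geq s$. By
Remark \ref{start}, $\beta$ does not anneal $U$.

\vip

{\it Step 3: necessity of} (b). If (b) fails, there are $\e>0$ and $t_n\to\infty$ such that
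$\e\beta_{t_n}g(\sqrt{t_n})\leq\frac14\log t_n$. Let $\phi$ be a smooth probability density supported in $[1,2]$, and
set $V(r)=\e\int(g\indiq_{[1,\infty)})(ru)\phi(u)\dd u$. This function is smooth, nondecreasing and zero near $0$,
and $\e g(r)\leq V(r)\leq\e g(2r)$ for $r\geq1$. So $U(x)=V(|x|)$ belongs to $\cU(g,\lambda)$.

\vip

Fix $r_0$ with $V(r_0)\geq1$. For $n$ large, put $b=\beta_{t_n}$ and $R=\sqrt{t_n}/2>r_0$, so that
$e^{bV(R)}\leq t_n^{1/4}$. Let
$$
p=\frac{\int_0^{r_0}u^{d-1}e^{-bV(u)}\dd u}{\int_0^Ru^{d-1}e^{-bV(u)}\dd u}\leq\Big(\frac{r_0}R\Big)^dt_n^{1/4}.
$$
Define $F$ by $F(0)=0$, by $F'=0$ on $[R,\infty)$, and by
$$
F'(r)=2r^{1-d}e^{bV(r)}\int_0^r\big(\indiq_{\{u\leq r_0\}}-p\big)u^{d-1}e^{-bV(u)}\dd u\qquad\hbox{for }r\in(0,R].
$$
Then $0\leq F'\leq2r_0t_n^{1/4}$, whence $0\leq F\leq2r_0Rt_n^{1/4}$. For $t\leq t_n$ we have $\beta_tV'F'\leq bV'F'$, so that
$$
\cL_t\big[F(|\cdot|)\big](x)\geq\indiq_{\{|x|\leq r_0\}}-p\qquad\hbox{for a.e. }x.
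$$
The function $F(|\cdot|)$ has a Lipschitz gradient and is $C^2$ outside two spheres, and $X_t$ has a density for
$t>0$. Hence It\^o's formula applies and gives
$$
\frac1{t_n}\int_0^{t_n}\PR(|X_t|\leq r_0)\dd t\leq p+2r_0Rt_n^{-3/4}\longrightarrow0 .
$$
Since $\{U<1\}\subset B(r_0)$, $\beta$ does not anneal $U$.

\vip

{\it Step 4: necessity of} (c). If (c) fails, there is $\e>0$ such that $\Gamma(t)\geq\e g(\sqrt t)$ for large $t$. Then
$\Gamma$ is unbounded, and the potential given by Theorem \ref{sharp}-(ii) belongs to $\cU(g,\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{univ}]
Consider any sequence with $b_1\geq1$ and $b_{n+1}\geq b_n+1$, and set $t_n=e^{nb_n}$. Let $\beta$ be a schedule equal
to $b_1$ on $[0,t_1]$ and to $b_{n+1}$ on $[t_n+1,t_{n+1}]$. Then $\log t_n/\beta_{t_n}=n$, so that $\Lambda=\infty$. Also
$\Gamma(t_1)=1$ and $\Gamma(t_{n+1})-\Gamma(t_n)\leq n+2$. Hence
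$$
\frac{\Gamma(t)}{g(\sqrt t)}\leq\frac{(n+2)^2}{g(\sqrt{t_n})}\qquad\hbox{for }t\in[t_n,t_{n+1}]\hbox{ and $n$ large}.
$$
If $g(\sqrt{t_n})/n^2\to\infty$, conditions (b) and (c) thus hold by \eqref{gam}, and Theorem \ref{mr} applies with
$\lambda=\infty$. This can be arranged for any $g$ by letting $b_n$ grow fast enough, and the construction does not
involve $d$. Since a potential $U$ belongs to $\cU(g,\infty)$ for $g(r)=\min_{|x|\geq r}U(x)$, we have proved (i).

\vip

If $b_1=1$ and $b_{n+1}=e^{b_n}$, then $\log^{\circ p}\sqrt{t_n}\geq b_{n+1-p}$ for large $n$, and $b_{n+1-p}/n^2\to\infty$. This
proves (ii).

\vip

A schedule annealing all the potentials would satisfy $\Lambda=\infty$ by Theorem \ref{mr}. This contradicts
Theorem \ref{sharp}-(ii), whence (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{slow}]
Assume that $Z=\int e^{-\alpha U}<\infty$. Then $|B(r)|e^{-\alpha U^*(r)}\leq Z$, so that
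$\liminf_{r\to\infty}U^*(r)/\log r\geq d/\alpha$. Every schedule satisfies $\Gamma(t)=o(\log t)$, and $\Lambda=\infty$ when
$\beta_t=o(\log t)$. Theorem \ref{sharp}-(i) applies.

\vip

Conversely, assume that $\mu_n=e^{-nU}\dd x$ has infinite mass for every $n\geq1$. When $\beta$ is frozen at the value
$n$, the semigroup of the process is symmetric in $L^2(\mu_n)$. By the spectral theorem, it converges strongly in
large time to the projection on the kernel of its generator. This kernel consists of constant functions, hence
is trivial. So the probability of being in $\{U\leq1\}$ tends to $0$ for any initial law with a density.

\vip

We now build a schedule by induction, starting with $\beta=1$ near time $0$. Once it has reached the value $n$, we
keep it constant until a time $t_n\geq e^{n^2}$ such that $\PR(U(X_{t_n})\leq1)\leq1/2$. We then raise it smoothly to $n+1$
during $[t_n,t_n+1]$. This schedule satisfies $\beta_t=o(\log t)$ and does not anneal $U$.
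\end{proof}

\end{document}
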